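# Top-quark pole mass at all loop orders in the leading fermionic approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The terms in the complex top-quark pole squared mass with the largest possible number of closed fermion loops, $L-1$ at $L$-loop order, are obtained for every $L$ in the Standard Model. The calculation uses the tadpole-free $\overline{\rm MS}$ scheme and is exact in the top, Higgs, $W$ and $Z$ masses. The result is a pair of one-dimensional integrals of elementary functions, plus a closed-form term that carries out minimal subtraction to all orders. For diagrams with two closed fermion loops, it extends the recent three-loop ${\cal O}(\alpha^3)$ calculation beyond the gaugeless limit. It also supplies electroweak terms at four loops and higher. I check it against known finite terms and renormalization group coefficients, and evaluate limiting cases analytically through four loops.

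## I. Introduction

The relation between the top-quark pole mass and the $\overline{\rm MS}$ Lagrangian parameters fixes the top Yukawa coupling. It therefore enters any extrapolation of the Standard Model to high energies.

The pure QCD part of this relation is known through four loops [1], now including a second quark mass [2]. The mixed and electroweak parts are known completely through two loops [3,4]. Martin [4] gave them in the tadpole-free scheme used here. Three calculations have recently reached three loops:

- Chen, Han, Li and Niggetiedt obtained the QCD+QED terms [5].
- Gaggero and Williams obtained the ${\cal O}(\alpha\alpha_s^2)$ terms in the full Standard Model [6].
- Bezuglov, Kniehl and Veretin obtained the ${\cal O}(\alpha\alpha_s^2)$, ${\cal O}(\alpha^2\alpha_s)$ and ${\cal O}(\alpha^3)$ terms numerically, in the gaugeless limit $g=g'=0$ [7].

To my knowledge, no ${\cal O}(\alpha^3)$ term in this relation has been computed with $W$ and $Z$ exchange, and no finite electroweak term has been computed beyond three loops. This paper provides both, for the diagrams with the maximal number of closed fermion loops. It is not a complete three-loop calculation.

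As in ref. [4], the vacuum expectation value $v$ minimizes the full Landau gauge effective potential, so that the tadpoles sum to zero. The running squared masses are
$$
t=y_t^2v^2/2,\qquad W=g^2v^2/4,\qquad Z=(g^2+g'^2)v^2/4,\qquad h=2\lambda v^2. \tag{1.1}
$$
All other Yukawa couplings and CKM mixing are neglected. The renormalization scale is $Q$, with $\overline{\ln}\,x=\ln(x/Q^2)$, and $\kappa=1/16\pi^2$.

To define the terms of interest, take $N$ identical copies of the three fermion generations, so that each closed fermion loop carries a factor $N$. The Standard Model has $N=1$. The complex pole $s_{\rm pole}=M_t^2-i\Gamma_tM_t$ has the expansion
$$
s_{\rm pole}=t+\sum_{L=1}^\infty\kappa^L\Big[N^{L-1}\delta_F^{(L)}+{\cal O}(N^{L-2})\Big]. \tag{1.2}
$$
The theory is anomaly-free for every $N$, so the Ward identities and renormalization group equations hold separately for each power of $N$. I will compute
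$$
\delta_F=\sum_{L=1}^\infty(\kappa N)^{L-1}\delta_F^{(L)}. \tag{1.3}
$$
Expressions are understood as power series in $\kappa N$, so Landau poles play no role.

The absence of tadpoles makes the relevant diagrams easy to list. Take an $L$-loop one-particle-irreducible self-energy diagram with $n$ closed fermion loops, and shrink each of these to a point. The remaining graph has $L-n$ loops and cannot be disconnected by cutting one line. Hence $n\le L-1$, with equality only if the graph is a single cycle. In that case the top quark emits and reabsorbs one boson, whose propagator carries a chain of fermion bubbles.

Counterterms are counted like the diagrams that determine them. Products of self-energies and their derivatives in the pole equation have at most $L-2$ fermion loops. So $\kappa\delta_F$ is the one-loop on-shell self-energy with dressed boson propagators.

Several ingredients come from earlier work. The gluon chain in the pole mass was summed by Beneke and Braun, and studied further in the other papers of ref. [8]. All-order minimal subtraction of bubble chains goes back to Palanques-Mestre and Pascual [9], and has been used for gauge–Yukawa beta functions [10]. The angular averaging is the hyperspherical method [11]. The same class of diagrams has been used for other electroweak observables [12].

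The closest electroweak calculation is by Bettinelli and van der Bij [13]. They inserted dressed Higgs and Goldstone propagators into fermion self-energies, using on-shell renormalization and keeping only the top and Higgs masses. What is added here is the massive gauge sector, including $\gamma$–$Z$ mixing and the $t\to bW$ cut, and the finite relation to the $\overline{\rm MS}$ parameters.

Section II gives the dressed propagators, and section III derives the main result, eqs. (3.14)–(3.17). Section IV expands it by loop order. Sections V and VI contain checks and closed-form examples, with integrals collected in an Appendix.

## II. Dressed boson propagators

I work in $d=4-2\epsilon$ dimensions with Euclidean boson momentum $k$, and write $z=k^2$. The loop measure is
$$
\int_k\;\equiv\;\frac{e^{\gamma_E\epsilon}Q^{2\epsilon}}{\Gamma(2-\epsilon)}\int_0^\infty dz\,z^{1-\epsilon}\,\langle\cdots\rangle, \tag{2.1}
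$$
where the brackets denote an angular average. The one-loop tadpole and bubble integrals are ${\bf A}(x)=-x/\epsilon+A(x)+{\cal O}(\epsilon)$ and ${\bf B}(x,y)=1/\epsilon+B(x,y)+{\cal O}(\epsilon)$, with $A$ and $B$ as in ref. [4]. Closed loops have only two vertices, so anticommuting $\gamma_5$ causes no ambiguity.

Define
$$
{\cal L}(x)=\frac{e^{\gamma_E\epsilon}\Gamma(1+\epsilon)(Q^2/x)^\epsilon-1}{\epsilon},\qquad \bar\alpha=1-\alpha,
$$
and the subtracted bubbles
$$
\begin{aligned}
f_0&=\int_0^1\! d\alpha\,{\cal L}(t+\alpha\bar\alpha z), &
f_\pm&=\int_0^1\! d\alpha\,2\alpha\,{\cal L}(\alpha t+\alpha\bar\alpha z),\\
p_t&=\int_0^1\! d\alpha\,6\alpha\bar\alpha\,{\cal L}(t+\alpha\bar\alpha z), &
p_\pm&=\int_0^1\! d\alpha\,6\alpha\bar\alpha\,{\cal L}(\alpha t+\alpha\bar\alpha z).
\end{aligned} \tag{2.2}
$$
Let $p_0$ be $p_t$ with $t=0$. Also define
$$
r=t/z,\qquad u=\frac{2}{1+\sqrt{1+4r}},\qquad\text{so that}\qquad z=\frac{tu^2}{1-u}. \tag{2.3}
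$$
At $\epsilon=0$ the bubbles are
$$
\begin{aligned}
p_0&=5/3-\overline{\ln}\,z,\\
f_0&=2-\overline{\ln}\,t+(2/u-1)\ln(1-u),\\
p_t&=(1-2r)f_0-2r\,\overline{\ln}\,t-1/3,\\
f_\pm&=2-\overline{\ln}\,t+r-(1+r)^2\ln(1+z/t),\\
p_\pm&=5/3-\overline{\ln}\,t-2r-2r^2-(1+r)^2(1-2r)\ln(1+z/t).
\end{aligned} \tag{2.4}
$$
With $g_i^2=(g_3^2,\,g^2,\,g'^2,\,y_t^2)$ for $i=(3,2,1,y)$, the chain parameters are
$$
a_3=4\kappa Ng_3^2,\qquad a_2=4\kappa Ng^2,\qquad a_1=\tfrac{20}{3}\kappa Ng'^2,\qquad a_y=3\kappa Ny_t^2. \tag{2.5}
$$

The fermion-loop self-energies of the Higgs, neutral Goldstone and charged Goldstone bosons are $a_y$ times, respectively,
$$
(z+4t){\bf B}(t,t)-2{\bf A}(t),\qquad z{\bf B}(t,t)-2{\bf A}(t),\qquad (z+t){\bf B}(0,t)-{\bf A}(t). \tag{2.6}
$$
Their tree-level squared masses are $h+G$, $G$ and $G$. To the order needed, the minimization condition is $G=2a_y{\bf A}(t)$. Adding $G$ to eq. (2.6) is the Goldstone resummation of ref. [14]. It removes ${\bf A}(t)$ from the first two expressions. The third becomes $(z+t){\bf B}(0,t)+{\bf A}(t)=z(1/\epsilon+f_\pm)$.

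For vector bosons with chiral couplings $g_{L,R}$ and $g'_{L,R}$ to fermions of squared masses $x,y$, the transverse self-energy per color and copy is
$$
\kappa\!\int_0^1\! d\alpha\Big[\tfrac1\epsilon+{\cal L}(\alpha x+\bar\alpha y+\alpha\bar\alpha z)\Big]
\Big\{(g_Lg_L'+g_Rg_R')(4\alpha\bar\alpha z+2\alpha x+2\bar\alpha y)-2(g_Lg_R'+g_Rg_L')\sqrt{xy}\Big\}. \tag{2.7}
$$
Longitudinal self-energies and vector–scalar mixing drop out, because Landau gauge propagators are transverse.

The explicit poles in eqs. (2.6) and (2.7) are canceled by the leading-$N$ minimal counterterms,
$$
g_{i,B}^2=\frac{g_i^2}{1-a_i/\epsilon},\qquad v_B^2=v^2(1-a_y/\epsilon),\qquad h_B=\frac{h-4t\,a_y/\epsilon}{1-a_y/\epsilon}. \tag{2.8}
$$
These leave $t$ unchanged. Each bare propagator times its bare couplings then equals the corresponding renormalized product. With
$$
F_0=1+a_yf_0,\qquad F_\pm=1+a_yf_\pm,\qquad H_W=1+a_2(3p_0+p_\pm)/4,
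$$
the Higgs, Goldstone, $W$ and gluon propagators are
$$
\begin{gathered}
D_h=\frac1{z+h+a_y(z+4t)f_0},\qquad D_0=\frac1{zF_0},\qquad D_\pm=\frac1{zF_\pm},\\
D_W=\frac1{zH_W+WF_\pm},\qquad D_g=\frac{1}{z\,[1+a_3(5p_0+p_t)/6]}.
\end{gathered} \tag{2.9}
$$

For the neutral vector bosons, let $Y$ be the hypercharge field and use the combinations
$$
{\cal V}=gW^3/4+5g'Y/12,\qquad {\cal A}=(gW^3-g'Y)/4.
$$
They couple with unit strength to the vector and axial top-quark currents. With massless fermions, the inverse propagator is the quadratic form
$$
z(1+a_2p_0)(W^3)^2+z(1+a_1p_0)Y^2+4v^2{\cal A}^2 .
$$
By eq. (2.7), the top mass adds $4\kappa Nz(p_t-p_0)({\cal V}^2+{\cal A}^2)+4v^2a_yf_0{\cal A}^2$. Therefore
$$
\begin{pmatrix}D_{VV}&D_{VA}\\ D_{VA}&D_{AA}\end{pmatrix}
=\begin{pmatrix}zH_{VV}&zH_{VA}\\ zH_{VA}&zH_{AA}+4v^2F_0\end{pmatrix}^{-1}, \tag{2.10}
$$
where
$$
\begin{aligned}
H_{VV}&=9/(4g^2)+9/(4g'^2)+\kappa N(20p_0+4p_t),\\
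H_{AA}&=25/(4g^2)+9/(4g'^2)+\kappa N(36p_0+4p_t),\\
H_{VA}&=15/(4g^2)-9/(4g'^2).
\end{aligned} \tag{2.11}
$$

## III. Complex pole squared mass

Let $p$ be the external momentum, with $p^2=-t$, and set $w=p\cdot k$. The internal fermion denominator is $E_t=z+2w$ for a top quark and $E_0=z-t+2w$ for a bottom quark. Between on-shell spinors, $-i\gamma\cdot k$ can be replaced by $-w/\sqrt t$, and terms odd in $\gamma_5$ vanish. In particular, $D_{VA}$ does not contribute.

An exchanged boson with unit coupling contributes $\int_k D\,{\cal N}/E$ to $\delta_F$. The numerators are:

| coupling | ${\cal N}$ |
|---|---|
| scalar | $2w-4t$ |
| pseudoscalar | $2w$ |
| chiral scalar, internal $b$ | $w-t$ |
| vector | $2X+2(d-1)t$ |
| axial vector | $2X-2(d-1)t$ |
| left-handed vector, internal $b$ | $X$ |

Here $X=(3-d)t+(d-1)w+2w^2/z$. Define $J_x=\langle1/E_x\rangle$ and
$$
K_P=1-zJ_t,\qquad K_S=1-(z+4t)J_t,\qquad K_C=1-(z+t)J_0. \tag{3.1}
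$$
Eliminating $w$ in favor of $E_x$, and using $\langle w\rangle=0$, gives
$$
\begin{aligned}
\delta_F=\int_k\Big\{&(C_Fg_3^2D_g+D_{VV})\big[(d-1)K_P-K_S\big]+(d-2)D_{AA}K_S\\
&+\frac{y_t^2}{2}\big[D_hK_S+D_0K_P+D_\pm K_C\big]
+\frac{g^2}{4}D_W\big[(d-2-r)K_C+2r\big]\Big\}+\frac{t_B-t}{\kappa},
\end{aligned} \tag{3.2}
$$
with $C_F=4/3$. The ratio $t_B/t$ is a product of minimal renormalization constants. The last term is thus a sum of pure poles, and its only effect is to remove the poles of the integral.

The bubbles are regular at $\epsilon=0$, so these poles come only from large $z$. There, $\langle w^2\rangle=-tz/d$ gives
$$
(K_P,\;K_S,\;K_C)=\frac{4t}{dz}\,\big(1,\;1-d,\;1-d/2\big)+{\cal O}(z^{-2}). \tag{3.3}
$$
The bubbles become massless, and eq. (2.10) becomes diagonal in $W^3$ and $Y$. The quantity in braces in eq. (3.2) approaches
$$
\frac{t}{z^2}\sum_i\frac{g_i^2\,r_i}{1+a_i(\omega_i-1)/\epsilon},\qquad \omega_i=\phi_i(\epsilon)\,(Q^2/z)^\epsilon. \tag{3.4}
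$$
The coefficients follow from eqs. (3.2) and (3.3):
$$
r_3=\frac{32(d-1)}{3d},\quad r_2=\frac{3(d-1)(4-d)}{4d},\quad r_1=\frac{(d-1)(68-9d)}{36d},\quad r_y=-\frac{3(d-2)}{d}. \tag{3.5}
$$
The massless limits of eq. (2.2) give
$$
\phi_{1,2,3}=\frac{6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)},\qquad
\phi_y=\frac{e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)}. \tag{3.6}
$$
Thus $\phi_i=1+c_i\epsilon+\ldots$, with $c_{1,2,3}=5/3$ and $c_y=2$.

Now split the integral at a large value $z=\Lambda^2$. Below it, one can set $\epsilon=0$. Above it, setting $t=0$ in eq. (2.2) changes each bubble by ${\cal O}(z^{-1+\eta})$, for any small $\eta>0$ and uniformly for sufficiently small $|\epsilon|$. At each order in $N$, the corrections to eq. (3.4) therefore integrate to a quantity that has no poles and vanishes as $\Lambda\to\infty$.

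The integral of eq. (3.4) itself is elementary, because $dz/z=-d\omega_i/(\epsilon\,\omega_i)$. It equals
$$
t\sum_i\frac{g_i^2}{a_i}R_i(\epsilon)\Big\{\ln\Big[1+a_i\frac{\omega_i(\Lambda^2)-1}{\epsilon}\Big]-\ln\Big[1-\frac{a_i}{\epsilon}\Big]\Big\}, \tag{3.7}
$$
where $R_i=e^{\gamma_E\epsilon}r_i/[\Gamma(2-\epsilon)\phi_i]$. Explicitly,
$$
R_3=8\rho,\qquad R_2=\tfrac98x\rho,\qquad R_1=(\tfrac23+\tfrac38x)\rho,\qquad R_y=-\tfrac32\sigma, \tag{3.8}
$$
with
$$
\begin{aligned}
\sigma(x)&=\frac{\Gamma(2-2x)}{(1-x/2)\Gamma(1+x)\Gamma(1-x)^3}\\
&=1-\tfrac32x-\tfrac34x^2+(2\zeta_3-\tfrac38)x^3+(3\zeta_4-3\zeta_3-\tfrac3{16})x^4+\ldots,\\
\rho(x)&=\frac{(1-2x/3)^2}{(1-x)^2}\,\sigma(x)=1-\tfrac56x-\tfrac{35}{36}x^2+(2\zeta_3-\tfrac{83}{72})x^3+\ldots.
\end{aligned} \tag{3.9}
$$
The first logarithm in eq. (3.7) is regular at $\epsilon=0$. For the second, write $R_i(x)=\sum_nR_{i,n}x^n$. The $\epsilon^0$ term of $-R_i(\epsilon)\ln(1-a_i/\epsilon)$ is $\sum_{n\ge1}R_{i,n}a_i^n/n$. After minimal subtraction, the region $z>\Lambda^2$ therefore contributes
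$$
C(\Lambda^2)=t\sum_i\frac{g_i^2}{a_i}\Big\{R_i(0)\ln\big[1+a_i(c_i-\overline{\ln}\,\Lambda^2)\big]+\int_0^{a_i}\!dx\,\frac{R_i(x)-R_i(0)}{x}\Big\}. \tag{3.10}
$$

It remains to treat $z<\Lambda^2$ in four dimensions. With an internal top quark, ${\rm Re}\,E_t=z>0$ for imaginary $p$, so the contour needs no deformation. The average is $J_t=2/(z+\sqrt{z^2+4tz})=u/z$, which gives
$$
zK_P=tu^2,\qquad zK_S=-tu(4-u). \tag{3.11}
$$

With an internal bottom quark, the external momentum is above threshold. I start from Euclidean $p^2>0$, replacing $t$ by $-p^2$ in the kinematic factors only. Then $J_0=1/\max(z,p^2)$, and the integral splits at $z=p^2$. Continuing to $p^2=-t-i0$ turns the charged terms into
$$
\int_0^{-t}\!dz\,z\Big[\frac{y_t^2}{2}D_\pm\Big(2+\frac zt\Big)+\frac{g^2}{4}D_W\Big(3+\frac{2z}{t}\Big)\Big]-\frac{t^2}{v^2}\int_{-t}^{\Lambda^2}\!dz\;U. \tag{3.12}
$$
Both contours lie in the lower half-plane, and
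$$
U=D_\pm-\frac{W}{z}D_W=\frac{H_W}{F_\pm}D_W. \tag{3.13}
$$
The second form follows from eq. (2.9). It shows that the Goldstone pole at $z=0$ cancels against the Landau gauge pole of the $W$ propagator at every loop order. The second contour can therefore be moved through the origin, and its part between $-t$ and $0$ combined with the first integral.

Collecting terms and taking $\Lambda\to\infty$ gives the main result:
$$
\boxed{\;\delta_F=\int_0^\infty\!dz\,\big[\Phi-\theta(z-t)\Phi_\infty\big]+\frac1{v^2}\int_0^{-t}\!dz\,(z+t)^2\Big[U+\frac{2W}{t}D_W\Big]+C(t)\;} \tag{3.14}
$$
The second integral passes below the real axis, and
$$
\Phi=t\Big\{2u(2+u)(C_Fg_3^2D_g+D_{VV})-2u(4-u)D_{AA}+\frac{y_t^2}{2}\big[u^2D_0-u(4-u)D_h-U\big]\Big\}, \tag{3.15}
$$
$$
\Phi_\infty=\frac tz\sum_i\frac{g_i^2R_i(0)}{1+a_i(c_i-\overline{\ln}\,z)}, \tag{3.16}
$$
$$
C(t)=t\sum_{L=1}^\infty\frac1L\sum_ig_i^2a_i^{L-1}\Big[R_{i,L}-R_i(0)\,(\overline{\ln}\,t-c_i)^L\Big]. \tag{3.17}
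$$
Here I used $C(\Lambda^2)=C(t)-\int_t^{\Lambda^2}dz\,\Phi_\infty$. The propagators are those of section II, with the bubbles of eq. (2.4).

Each order in eq. (3.14) converges. Up to logarithms, the first integrand grows no faster than $z^{-1/2}$ at the origin and falls as $z^{-2}$ at infinity.

## IV. Expansion at three loops and beyond

Equation (3.14) is linear in the propagators. To obtain $\delta_F^{(n+1)}$, replace each of them by its coefficient of $(\kappa N)^n$, and do the same for $\Phi_\infty$ and $C(t)$. These coefficients are
$$
\begin{gathered}
D_g^{[n]}=\frac{[-\frac23g_3^2(5p_0+p_t)]^n}{z},\qquad
D_0^{[n]}=\frac{(-3y_t^2f_0)^n}{z},\qquad
D_h^{[n]}=\frac{[-3y_t^2(z+4t)f_0]^n}{(z+h)^{n+1}},\\
D_W^{[n]}=\frac{[-g^2z(3p_0+p_\pm)-3y_t^2Wf_\pm]^n}{(z+W)^{n+1}},\qquad
U^{[n]}=\frac{(-3y_t^2f_\pm)^n-WD_W^{[n]}}{z}.
\end{gathered} \tag{4.1}
$$
For the neutral vectors the coefficient is the matrix $(-\Delta\Pi)^n\Delta$. The insertion $\Pi={\rm diag}(\Pi_V,\Pi_A)$ has entries
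$$
\Pi_V=z(20p_0+4p_t),\qquad \Pi_A=z(36p_0+4p_t)+24tf_0. \tag{4.2}
$$
With $g_Z^2=g^2+g'^2$, the tree-level propagator $\Delta$ is
$$
\Delta_{VV}=\frac{4g^2g'^2}{9g_Z^2z}+\frac{(3g^2-5g'^2)^2}{144g_Z^2(z+Z)},\qquad
\Delta_{VA}=\frac{3g^2-5g'^2}{48(z+Z)},\qquad
\Delta_{AA}=\frac{g_Z^2}{16(z+Z)}. \tag{4.3}
$$
In particular, at three loops,
$$
\begin{aligned}
D_{VV}^{[2]}&=\Delta_{VV}^3\Pi_V^2+2\Delta_{VV}\Delta_{VA}^2\Pi_V\Pi_A+\Delta_{AA}\Delta_{VA}^2\Pi_A^2,\\
D_{AA}^{[2]}&=\Delta_{AA}^3\Pi_A^2+2\Delta_{AA}\Delta_{VA}^2\Pi_V\Pi_A+\Delta_{VV}\Delta_{VA}^2\Pi_V^2.
\end{aligned} \tag{4.4}
$$
The three-loop subtraction terms, with $\ell=5/3-\overline{\ln}\,t$, are
$$
\Phi_\infty^{[2]}=\frac tz\Big[\Big(128g_3^6+\frac{800}{27}g'^6\Big)p_0^2-\frac{27}{2}y_t^6\Big(p_0+\frac13\Big)^2\Big], \tag{4.5}
$$
$$
\begin{aligned}
C^{[2]}(t)=t\Big\{&\frac{16}{3}g_3^6\Big[8\ell^3+16\zeta_3-\frac{83}{9}\Big]-\frac{35}{6}g^6
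+\frac{400}{27}g'^6\Big[\frac23\ell^3+\frac43\zeta_3-\frac{979}{864}\Big]\\
&+3y_t^6\Big[\frac9{16}-3\zeta_3-\frac32\Big(\ell+\frac13\Big)^3\Big]\Big\}.
\end{aligned} \tag{4.6}
$$
Equations (3.14) and (4.1)–(4.6) give the complete three-loop contribution with two closed fermion loops. There are no mixed QCD–electroweak terms in $\delta_F$, so it does not overlap with ref. [6].

The functions that occur are restricted. Use $u$ as the variable for neutral exchange and $z$ for charged exchange. Each $L$-loop integrand is then a rational function times a polynomial of degree at most $L-1$ in logarithms of linear functions. Hence $\delta_F^{(L)}$ consists of multiple polylogarithms of weight at most $L$. The elliptic integrals encountered in ref. [6] never appear in this class.

One can also re-expand the loop integrals in $T={\rm Re}\,s_{\rm pole}$ instead of $t$, as in section III of ref. [4]. This multiplies an $L$-loop term by $L'$-loop terms from $T-t$, and the product has at most $L+L'-2$ fermion loops. The leading fermionic terms of the re-expanded series are therefore the same functions, with $t\to T$.

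## V. Checks

At one loop, eq. (3.2) can be evaluated using
$$
\int_k\frac{K_P}{z+x}={\bf A}(x)-{\bf A}(t)+x{\bf B}(x,t),\qquad
\int_k\frac{K_S-K_P}{z+x}=-4t{\bf B}(x,t),
$$
$$
\int_k\frac{K_C}{z+x}={\bf A}(x)+(x-t){\bf B}(0,x).
$$
The integral ${\bf B}(0,0)$ cancels between the $W$ and charged Goldstone terms. The remainder is exactly $g_3^2\delta^{(1)}_{\rm QCD}+\delta^{(1)}_{\rm non-QCD}$ of ref. [4] for $y_b=0$.

The gluon terms test the finite parts at higher orders. Set $Q^2=t$ and $T_F=1/2$, and use the integrals in the Appendix. At two loops, the coefficient of $C_FT_Fg_3^4t$ is
$$
-\frac{71}{3}-\frac{8\pi^2}{3}\quad\text{(each massless quark)},\qquad
-\frac{143}{3}+\frac{16\pi^2}{3}\quad\text{(top quark)}. \tag{5.1}
$$
At three loops, $n_l$ massless quarks give
$$
C_Fg_3^6t\,(4T_Fn_l/3)^2\,\big[2353/108+52\zeta_2+28\zeta_3\big]. \tag{5.2}
$$
These agree with refs. [1,4].

The renormalization group tests the electroweak terms. At leading order in $N$,
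$$
\frac{da_i}{d\ln Q^2}=a_i^2,\qquad \frac{d\ln v^2}{d\ln Q^2}=-a_y,\qquad \frac{dh}{d\ln Q^2}=a_y(h-4t).
$$
Each bubble in eq. (2.4) has unit derivative with respect to $\ln Q^2$, so all three integrands in eq. (3.14) are invariant. Differentiating $C(t)$ shows that $s_{\rm pole}$ is scale independent if and only if
$$
\begin{aligned}
\frac{d\ln t}{d\ln Q^2}&=-\kappa\sum_ig_i^2R_i(a_i)\\
&=\kappa\Big[\tfrac32y_t^2-8g_3^2-\tfrac23g'^2\Big]
+\kappa^2N\Big[-\tfrac{27}4y_t^4+\tfrac{80}3g_3^4-\tfrac92g^4+\tfrac{65}{54}g'^4\Big]\\
&\quad+\kappa^3N^2\Big[-\tfrac{81}8y_t^6+\tfrac{1120}9g_3^6+15g^6+\tfrac{10375}{243}g'^6\Big]+\ldots.
\end{aligned} \tag{5.3}
$$
This must equal $\beta_{y_t}/y_t-\gamma$, where $\gamma$ is the Landau gauge Higgs anomalous dimension. It agrees with the published coefficients through three loops [15,16]. The three-loop comparison is as follows, with $n_G=3N$ generations, $N_c=3$ and $g_1^2=5g'^2/3$:

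| term | $\beta_{y_t}/y_t$ | $\gamma$ | eq. (5.3) |
|---|---|---|---|
| $n_G^2g_3^6$ | $1120/81$ | $0$ | $1120/81$ |
| $n_G^2g^6$ | $50/9$ | $35/9$ | $5/3$ |
| $n_G^2g_1^6$ | $146/81$ | $7/9$ | $83/81$ |
| $N^2N_c^2y_t^6$ | $39/8$ | $6$ | $-9/8$ |

The width tests the contour in eq. (3.14). For $z=-s-i0$ with $0<s<t$, the only complex bubble is $p_0$, whose imaginary part is $\pi$. Leaving $D_W$ unexpanded, the second integral gives
$$
\Gamma_tM_t=\frac{3\pi}{4}\kappa^2Ng^4\int_0^tds\,(t-s)^2(1+2s/t)\,|D_W(-s-i0)|^2. \tag{5.4}
$$
This is the rate for $t\to bf\bar f'$ through an off-shell $W$ [17], summed over $9N$ channels. For $W\gg t$ it reduces to the muon-decay formula $G_F^2t^{5/2}/192\pi^3$ per channel.

I have not compared the finite two-loop electroweak terms with the ancillary files of ref. [4].

## VI. Closed-form examples

Two limits can be integrated analytically. They provide test values for future calculations and indicate the size of the new terms. Both use $Q^2=t$.

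First take $g=g'=g_3=0$ and $h=4t$, a relation preserved by the leading-$N$ running. Then
$$
\delta_F^{(n+1)}=\tfrac12y_t^2\,t\,(-3y_t^2)^nX_n, \tag{6.1}
$$
and the coefficients through four loops are
$$
\begin{aligned}
X_0&=-4+8\ln2-i\pi,\\
X_1&=-\tfrac{179}8+16\ln2+7\zeta_2-\tfrac{i\pi}2,\\
X_2&=-\tfrac{2045}{24}+32\ln2+\tfrac{10}3\zeta_2+42\zeta_3-\tfrac{i\pi}4,\\
X_3&=-\tfrac{140429}{320}+64\ln2+\tfrac5{12}\zeta_2+\tfrac{237}{20}\zeta_3+\tfrac{1473}4\zeta_4-\tfrac{i\pi}8.
\end{aligned} \tag{6.2}
$$
The real parts of $X_1$, $X_2$ and $X_3$ are $0.230$, $-7.06$ and $19.0$.

Second, consider the three-loop electroweak terms in which both closed loops belong to the first two generations. They follow from setting $a_y=0$, $p_t=p_\pm=p_0$ and $N=2/3$. At leading power in $W/t$ and $Z/t$, they contribute to $s_{\rm pole}$ the amount
$$
\kappa^3t\Big\{\frac{64}{9}g^6\Big[-\frac{941}{96}+\frac{\pi^2}2-\frac{13i\pi}4\Big]
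+\frac{1600}{81}g'^6\Big[-\frac{15007}{7776}+\frac{77\pi^2}{108}+\frac{28}{9}\zeta_3\Big]\Big\}. \tag{6.3}
$$
These terms vanish in the gaugeless limit.

For orientation, take $y_t=0.937$, $g=0.648$, $g'=0.359$ and $\sqrt t=163$ GeV, close to the benchmark of ref. [4]. Equation (6.1) then shifts $M_t$ by about $-0.4$ MeV at three loops and $-0.02$ MeV at four loops. Equation (6.3) shifts it by about $-0.05$ MeV.

Neither limit is the physical point, and I have not evaluated eq. (3.14) numerically there. The examples suggest an effect of order 1 MeV or less, far below present experimental uncertainties.

## VII. Outlook

Equation (3.14) determines the leading fermionic part of the complex top-quark pole mass at every loop order, with exact dependence on $t$, $h$, $W$ and $Z$. Its three-loop $W$ and $Z$ exchange terms and all of its non-QCD terms with $L\ge4$ go beyond refs. [4–7].

To combine it with the gaugeless three-loop result [7], one should add $\delta_F^{(3)}$ minus its value at $g=g'=0$. The results of refs. [6,7] must first be converted from the tree-level vacuum expectation value to $v$, which can be done with the three-loop effective potential [18]. A determination of $y_t$ to the same accuracy also requires the corresponding terms in the relation between $v$ and $G_F$.

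The ${\cal O}(\alpha^3)$ terms with fewer than two fermion loops, and the ${\cal O}(\alpha^2\alpha_s)$ terms, remain unknown away from the gaugeless limit. They may well be larger than the terms found here, since $N=1$ gives no parametric suppression. Attaching an external top quark to one of $N$ copies in such a calculation would make eqs. (4.1)–(4.6) an exact test of its $N^2$ part.

## Appendix: Some one-dimensional integrals

Set $Q^2=t$ and $l=\ln(1-u)$. Then $p_0=5/3+l-2\ln u$ and $dz=tu(2-u)\,du/(1-u)^2$. The subtraction term $\Phi_\infty$ can be parameterized by $z=t/(1-u)$, since the two upper cutoffs differ only by a bounded amount.

In eq. (3.15), the weights multiplying $t\,zD_{VV}\,du$ and $t\,zD_{AA}\,du$ are
$$
w_V=\frac6{1-u}+2+2u,\qquad w_A=-\frac6{1-u}-10+2u. \tag{A.1}
$$
The massless-loop terms require
$$
\begin{gathered}
\int_0^1\!du\,(1,u)\,p_0=\Big(\frac83,\frac7{12}\Big),\qquad
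\int_0^1\!du\,(1,u)\,p_0^2=\Big(\frac{73}9+4\zeta_2,\;2\zeta_2-\frac{25}{36}\Big),\\
\int_0^1\!du\,\frac{p_0^n-(5/3+l)^n}{1-u}=2\zeta_2\;\;(n=1),\qquad \frac{20}3\zeta_2+4\zeta_3\;\;(n=2).
\end{gathered} \tag{A.2}
$$

For $W,Z\to0$, the neutral $SU(2)_L$ weight is $g^2(w_V+w_A)/16$, and the hypercharge weight is $g'^2(25w_V+9w_A)/144$. In the $W$ part of eq. (3.12), inserting $e^{\tau p_0}$ gives
$$
\frac{g^2t}{4}\,e^{\tau(5/3+i\pi)}\Big[-\frac3{1-\tau}+\frac2{2-\tau}-\frac1{1+\tau}\Big]. \tag{A.3}
$$
Its second derivative at $\tau=0$ is $(g^2t/4)(-125/6+18\zeta_2-13i\pi)$. Together with eqs. (A.2) and (4.6), this yields eq. (6.3).

For massive loops, let $M_{k,j}=\int_0^1du\,l^ku^{-j}$, discarding powers and logarithms of a lower cutoff. The discarded terms cancel in the complete integrals. Integration by parts gives, for $j\ge2$ and $k\ge1$,
$$
(j-1)M_{k,j}=[u^{j-1}]\,l^k-k\sum_{i=1}^{j-1}M_{k-1,i}, \tag{A.4}
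$$
where $[u^m]$ extracts a Taylor coefficient. The starting values are
$$
\begin{gathered}
M_{0,1}=0,\qquad M_{0,j}=\frac1{1-j}\;\;(j\ne1),\qquad M_{k,1}=(-1)^kk!\,\zeta_{k+1}\;\;(k\ge1),\\
M_{k,0}=(-1)^kk!,\qquad M_{k,-1}=(-1)^kk!\,(1-2^{-k-1}).
\end{gathered}
$$
These suffice for the top-loop entry of eq. (5.1), and for eq. (6.2).

For the latter, write
$$
X_n=I_n+I_n'-\frac{i\pi}{2^n}-\frac3{n+1}\big[2^{n+1}+(-1)^n\sigma_{n+1}\big], \tag{A.5}
$$
where $\sigma_n$ are the Taylor coefficients of $\sigma$. The last term comes from $C(t)$. The Higgs and neutral Goldstone terms give
$$
I_n=\int_0^1\!du\Big[\frac{2u(u^2-4u+2)}{(2-u)(1-u)}f_0^n+\frac{2(2+l)^n}{1-u}\Big]. \tag{A.6}
$$
In the charged term, eq. (3.12), the contour passes below the pole at $z=0$, where $f_\pm=1/2$. This gives $-i\pi/2^n$ and a principal value. Substituting $z=-tu$ for $z<0$ and $z=tu/(1-u)$ for $z>0$ gives the real part,
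$$
I_n'=\int_0^1\!du\Big[\frac{(1-u)^2}{u}f_<^n-\frac{f_>^n}{u(1-u)}+\frac{(2+l)^n}{1-u}\Big], \tag{A.7}
$$
with $f_<=2-1/u-(1-u)^2l/u^2$ and $f_>=1+1/u+l/u^2$. Expanding in powers of $l$ and using eq. (A.4):

| $n$ | $I_n$ | $I_n'$ |
|---|---|---|
| 0 | $-1+8\ln2$ | $-\frac32$ |
| 1 | $-\frac{13}2+16\ln2$ | $-\frac{35}4+7\zeta_2$ |
| 2 | $-\frac{77}2+32\ln2+16\zeta_3$ | $-\frac{469}{12}+\frac{10}3\zeta_2+28\zeta_3$ |
| 3 | $-\frac{935}4+64\ln2+192\zeta_4$ | $-\frac{3859}{20}+\frac5{12}\zeta_2+\frac{141}{10}\zeta_3+174\zeta_4$ |
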